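\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\textbf{A polynomial Gribov-Zwanziger action with unbroken BRST symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BRST breaking of the Gribov-Zwanziger theory can be removed altogether while keeping the action polynomial. The known local formulation with unbroken BRST symmetry relies on a dimensionless Stueckelberg field and has infinitely many vertices. We replace that field by a second connection, which a vector multiplier forces to be flat. The resulting action is at most quartic and has an exact, nilpotent and unbroken BRST symmetry in every linear covariant gauge. It reproduces the color singlet correlation functions of the Landau gauge theory, original or refined. We prove that finitely many counterterms renormalize it to all orders, and that the coupling and the mass parameters keep their Landau gauge renormalization factors.
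\end{abstract}

\section{Introduction}

The Gribov-Zwanziger theory \cite{Gribov,Zwanziger} deals with the gauge copies of the Landau gauge by integrating only over the Gribov region\footnote{This is the set of transverse gauge fields whose Faddeev-Popov operator $-\partial_\mu D_\mu$ is positive.}. The restriction is encoded in a local renormalizable action containing the Gribov parameter $\gamma$. The refined theory \cite{RGZ} adds two masses $m,M$, associated with condensates of dimension two. Its tree level gluon propagator is
\begin{equation}
\langle A^a_\mu(p)A^b_\nu(-p)\rangle=\delta^{ab}\Delta(p)P^T_{\mu\nu}\;,\qquad
\Delta=\frac1{p^2+\Pi}\;,\qquad \Pi=m^2+\frac{2g^2N\gamma^4}{p^2+M^2}\;, \label{prop}
\end{equation}
where $P^T$ is the transverse projector. The original theory is the case $m=M=0$, and we treat both together.

The parameter $\gamma$ breaks the BRST symmetry softly. Capri, G\'omez, Guimaraes, Lemes, Sorella and Tedesco \cite{linear} made the breaking linear in the fields by means of auxiliary quartets, and the renormalization of their action was carried out in \cite{linear2}. Several exact invariances are also known, each with a drawback. That of \cite{Sorella} is nonlocal, and its local version \cite{DV} is not nilpotent. Those of \cite{MS,DS,SZ} are spontaneously broken. A recent polynomial model in the Landau gauge \cite{CL} obtains the Gribov propagator from different interactions, and there too a BRST variation has a nonzero expectation value.

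The strongest result so far is the formulation based on the gauge invariant field $A^h_\mu$ \cite{Ah1,Ah2,Ah3}, reviewed in \cite{Pereira}. It has a local, nilpotent and unbroken BRST symmetry in all linear covariant gauges, and it is renormalizable. It needs, however, a Stueckelberg field $\xi$ of dimension zero. The action and the BRST operator are therefore infinite series, and power counting allows infinitely many counterterms. Moreover $\langle\xi\xi\rangle\propto\alpha/p^4$, for which an infrared regulator was introduced in \cite{Ah2}.

Here we show that the nonpolynomial structure can be avoided. For $SU(N)$ in four dimensions and any gauge parameter $\alpha$, we construct an action with the following properties, valid to all orders of the loop expansion.
\begin{enumerate}
\item[(i)] It is local and at most quartic, and every field has dimension one or two. It is invariant under a local BRST operator $s$, which is at most quadratic, is nilpotent off shell and acts in the standard way on $(A,c,\bar c,b)$. The symmetry is broken neither explicitly nor spontaneously.
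\item[(ii)] For every $\alpha$ it reproduces the vacuum energy of the Landau gauge theory and the correlation functions of its color singlet operators. At $\alpha=0$ it also reproduces those of the gluon, ghost and Zwanziger fields.
\item[(iii)] Its ultraviolet divergences are absorbed by finitely many constants, which redefine its parameters and fields. The factors for $g,\gamma^2,m^2,M^2$ are those of the Landau gauge. The factors for $A$ and $\alpha$ are those of ordinary Yang-Mills theory.
\end{enumerate}
In addition, no propagator of the refined theory is more singular than $1/p^2$ at $p=0$.

Some of the ingredients are known. Trading a group valued field for a flat connection goes back to \cite{FT}, and it was proposed as a source of vector boson masses in \cite{Niemi}. A different polynomial form of the Stueckelberg model, not renormalizable by power counting, is given in \cite{DHN}. Multipliers imposing the Yang-Mills equation, and the fact that they generate only one-loop graphs, are studied in \cite{LM}. A horizon term covariant with respect to a fixed background appears in \cite{KR}. To our knowledge, the action below and the proof of (i)--(iii) for it are new.

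Sect.~2 recalls what is needed about the Landau gauge theory. Sect.~3 gives the action and proves (i) and (ii). Sect.~4 lists the Ward identities, which are used in Sect.~5 to prove (iii).

\section{A brief account of the Gribov-Zwanziger theory}

We write $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+g[A_\mu,\,\cdot\,]$, and we omit contracted indices when possible. The Landau gauge action is
\begin{align}
S_L[A,b,c,\bar c,\varphi,\dots]=\int d^4x\,\Big(&\tfrac14F_{\mu\nu}F_{\mu\nu}+ib\,\partial_\mu A_\mu+\bar c\,\partial_\mu D_\mu c+\tfrac{m^2}{2}A_\mu A_\mu\nonumber\\
&-\bar\varphi(\partial_\nu D_\nu-M^2)\varphi+\bar\omega(\partial_\nu D_\nu-M^2)\omega\nonumber\\
&+\gamma^2gf^{abc}A^a_\mu(\varphi^{bc}_\mu-\bar\varphi^{bc}_\mu)-d(N^2-1)\gamma^4\Big)\;. \label{SL}
\end{align}
Here $d$ is the space-time dimension, and $D_\nu$ acts on the first color index of the Zwanziger fields $(\varphi,\bar\varphi,\omega,\bar\omega)^{ab}_\mu$. The horizon condition $\partial{\cal E}_{vac}/\partial\gamma^2=0$ on the vacuum energy fixes $\gamma$.

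Throughout, functional integrals stand for their loop expansions around vanishing fields, in dimensional regularization with minimal subtraction\footnote{``Divergence'' always means ultraviolet divergence. To isolate these, one may treat $\gamma^2,m^2,M^2$ as external singlet fields, inserted at generic momenta in the massless theory, and take them constant in the resulting counterterms. This respects the Ward identities of Sect.~4. The counterterms are polynomial in the three parameters.}. We rely on the following published result \cite{Zwanziger,MS,DSSV,RGZ}\footnote{The action of \cite{linear} contains a further vertex $\bar\omega c\varphi$, which a shift of $\omega$ removes. The proofs of (L) use this vertex and a term $\gamma^2\bar\omega Dc$. Both carry $c$ number $+1$ and no term carries $-1$, so they do not enter graphs which conserve the $c$ number. Hence (L) holds for \eqref{SL} as written.}.
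\begin{quote}
(L) \emph{Up to a field independent term, the divergences of \eqref{SL} are removed to all orders by rescaling each field and replacing $g,\gamma^2,m^2,M^2$ with multiplicatively renormalized bare values $g_0,\gamma_0^2,m_0^2,M_0^2$.}
\end{quote}

The standard BRST transformations and the linear covariant gauge fixing are
\begin{gather}
sA_\mu=-D_\mu c\;,\qquad sc=\tfrac g2[c,c]\;,\qquad s\bar c=ib\;,\qquad sb=0\;,\label{brs1}\\
S_{gf}=s\int d^4x\;\bar c\left(\partial_\mu A_\mu-\tfrac{i\alpha}2b\right)=\int d^4x\left(ib\,\partial_\mu A_\mu+\tfrac\alpha2b^2+\bar c\,\partial_\mu D_\mu c\right).\label{gf}
\end{gather}
Up to conventions, the action of \cite{Ah3} is
\begin{equation}
S_h=S_L[A^h,\tau,\eta,\bar\eta,\varphi,\dots]+S_{gf}\;,\qquad A^h_\mu=h^{-1}A_\mu h+\tfrac1g\,h^{-1}\partial_\mu h\;,\qquad h=e^{g\xi}\;,\label{Sh}
\end{equation}
with antihermitian generators. In $S_L$ the fields $(\tau,\eta,\bar\eta)$ take the places of $(b,c,\bar c)$.

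\section{Removing the breaking with a flat connection}

Introduce a second connection $B_\mu$, and set
\begin{equation}
G_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu+g[B_\mu,B_\nu]\;,\qquad Q_\mu=A_\mu-B_\mu\;.
\end{equation}
Let $\nabla_\mu$ be the covariant derivative of $B$, acting on \emph{all} color indices. On the Zwanziger fields define $({\cal D}_\nu\varphi_\mu)^{ac}=(\nabla_\nu\varphi_\mu)^{ac}+gf^{amb}Q^m_\nu\varphi^{bc}_\mu$. We also need an adjoint vector $\lambda_\mu$, an adjoint scalar $\pi$ and a pair of anticommuting adjoint scalars $(\theta,\bar\theta)$. The new action is
\begin{equation}
S=S_{inv}+S_{gf}\;,\qquad S_{inv}=S_{cov}+S_{flat}+S_\kappa\;,\label{S}
\end{equation}
where
\begin{align}
S_{cov}=\int d^4x\,\Big(&\tfrac14F_{\mu\nu}(A)F_{\mu\nu}(A)+i\tau\,\nabla_\mu Q_\mu+\bar\eta\,\nabla_\mu D_\mu\eta+\tfrac{m^2}2Q_\mu Q_\mu\nonumber\\
&-\bar\varphi(\nabla_\nu{\cal D}_\nu-M^2)\varphi+\bar\omega(\nabla_\nu{\cal D}_\nu-M^2)\omega\nonumber\\
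&+\gamma^2gf^{abc}Q^a_\mu(\varphi^{bc}_\mu-\bar\varphi^{bc}_\mu)-d(N^2-1)\gamma^4\Big)\;,\label{Scov}\\
S_{flat}=\int d^4x\,\Big(&i\lambda_\nu E_\nu+\bar\theta\,\nabla^2\theta\Big)\;,\qquad E_\nu=\nabla_\mu G_{\mu\nu}+\nabla_\nu\pi\;,\label{Sflat}\\
S_\kappa=\int d^4x\,\Big(&G_{\mu\nu}\big(\kappa_1G_{\mu\nu}+\kappa_2\nabla_\mu Q_\nu+\kappa_3\,g[Q_\mu,Q_\nu]\big)+\kappa_4\pi^2\Big)\;.\label{Sk}
\end{align}
At $B=0$, $S_{cov}$ reduces to $S_L[Q,\tau,\eta,\bar\eta,\varphi,\dots]$. The couplings $\kappa_j$ are included so that the action keeps its form under renormalization. They will drop out of all quantities in (ii).

Each term of $S_{inv}$ is gauge invariant when $A$ and $B$ transform as connections and the other fields rotate according to their color indices. We thus complete \eqref{brs1} by
\begin{align}
sB_\mu&=-\nabla_\mu c\;,\nonumber\\
sX&=g[c,X]\;,&&X=Q,\tau,\eta,\bar\eta,\lambda,\pi,\theta,\bar\theta\;,\nonumber\\
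sX^{ab}&=g\,c^m(f^{amn}X^{nb}+f^{bmn}X^{an})\;,&&X=\varphi,\bar\varphi,\omega,\bar\omega\;.\label{brs2}
\end{align}
This is the BRST operator of an ordinary gauge theory with matter. Therefore, for all values of the parameters,
\begin{equation}
s^2=0\;,\qquad sS=0\;.\label{exact}
\end{equation}
No field is a color singlet scalar, so none acquires an expectation value, and no variation contains a constant term. The regularized action principle \cite{BM} then gives $\langle sX\rangle=0$ for every product of fields $X$. This proves (i).

The Gribov parameter is not a gauge parameter. Indeed, $\partial S/\partial\gamma^2$ is not $s$-exact, because an exact polynomial of ghost number zero vanishes at $b=\bar c=0$.

To find the propagators, integrate out $(\varphi,\bar\varphi)$ in the quadratic action. At $\kappa_j=0$ the transverse and longitudinal parts of the bosonic sector become
\begin{gather*}
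\tfrac12p^2(B_T+Q_T)^2+\tfrac12\Pi\,Q_T^2-ip^2\lambda_TB_T\;,\\
ib\,\partial B+\tfrac\alpha2b^2+i(\tau+b)\,\partial Q+\tfrac12\Pi\,Q_L^2+i\lambda\,\partial\pi\;.
\end{gather*}
With $P^L=1-P^T$, inversion gives
\begin{gather}
\langle QQ\rangle=\Delta P^T,\qquad\langle BB\rangle=\frac{\alpha}{p^2}P^L,\qquad\langle BQ\rangle=0\;,\qquad\langle\tau\tau\rangle=\frac{\Pi}{p^2}\;,\nonumber\\
\langle B\lambda\rangle=\frac i{p^2}P^T,\qquad\langle Q\lambda\rangle=-i\Delta P^T,\qquad\langle\lambda\lambda\rangle=\Big(\frac1{p^2}-\Delta\Big)P^T.\label{props}
\end{gather}
The propagators $\langle Bb\rangle,\langle B\tau\rangle,\langle Q\tau\rangle,\langle\lambda\pi\rangle$ are proportional to $p_\mu/p^2$, and those of $c,\eta,\theta$ to $1/p^2$. Those of the Zwanziger fields consist of a free part $1/(p^2+M^2)$ and of terms obtained by attaching $\pm\gamma^2gf^{abc}/(p^2+M^2)$ to a $Q$ leg. The $\kappa_j$ modify only propagators with a $\lambda$ leg, by terms no worse than $1/p^2$ at small or large $p$.

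Assign dimension two to $b,\tau,\pi$ and dimension one to all other fields. Then $\langle XY\rangle=O(p^{d_X+d_Y-4})$ at large $p$, and all vertices have dimension four. Hence $S$ is renormalizable by power counting. For $M^2>0$ and $m^2\ge0$, all propagators are $O(1/p^2)$ at small $p$.

We now prove (ii). The key formula, for any functional ${\cal O}$ independent of $\lambda,\theta,\bar\theta$, is
\begin{equation}
\int[dB][d\lambda][d\pi][d\theta][d\bar\theta]\;e^{-S_{flat}}\,{\cal O}(B,\pi)={\cal N}\int[dh]\;{\cal O}\big(\tfrac1g\,h\partial h^{-1},0\big)\;,\label{flat}
\end{equation}
with ${\cal N}$ a constant. To derive it, insert the Faddeev-Popov identity
\[
1=\int[dh]\,\delta(\partial_\mu B^h_\mu)\det\big(-\partial_\mu\nabla_\mu(B^h)\big)\;.
\]
Take $B'=B^h$ as integration variable and rotate $\lambda,\pi,\theta,\bar\theta$ by $h$, which leaves $S_{flat}$ unchanged. The $\lambda$ integral gives $\delta(E)$, and for transverse $B'$
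\begin{equation}
E_\nu=\partial^2B'_\nu+\partial_\nu\pi+\text{nonlinear terms}\;.
\end{equation}
The first term is transverse and the second longitudinal, so the linear part of the map $(B',\pi)\mapsto E$ is invertible. Its only perturbative zero is thus $B'=\pi=0$. At that point its Jacobian, the Faddeev-Popov determinant and the $\theta$ determinant are constants. Since $B'=0$ means $B=g^{-1}h\partial h^{-1}$, eq.~\eqref{flat} follows.

On these configurations $S_\kappa=0$ and $h^{-1}Qh=A^h$. Rotate by $h$ every color index of $\tau,\eta,\bar\eta$ and of the Zwanziger fields. This has unit Jacobian and turns $\nabla$ into $\partial$, so that
\begin{equation}
\int e^{-S}={\cal N}\int e^{-S_h}\;,\label{equiv}
\end{equation}
each integral running over all the fields of its action. The same holds with insertions.

The passage from $S_h$ to $S_L$ is known \cite{Ah3,Ah4}, and we repeat it for completeness. Every color singlet operator ${\cal O}$ of the Landau gauge theory has a local $s$-invariant extension $\hat{\cal O}$, obtained from $(A,b,c,\bar c,\partial)\to(Q,\tau,\eta,\bar\eta,\nabla)$. Under \eqref{equiv}, $\hat{\cal O}$ becomes ${\cal O}$ evaluated on $A^h$ and on the rotated fields. With $A^h$ as integration variable, $h$ appears only in $S_{gf}$. The integral over $h,b,c,\bar c$ is then a constant, by the Faddeev-Popov identity. Hence the vacuum energies agree, and
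\begin{equation}
\langle\hat{\cal O}_1\cdots\hat{\cal O}_n\rangle_S=\langle{\cal O}_1\cdots{\cal O}_n\rangle_{S_L}\qquad\text{for all }\alpha,\kappa_j\;.\label{equal}
\end{equation}
At $\alpha=0$, the constraints $\partial A=\partial A^h=0$ set $h=1$. The Jacobian $\det^{-1}(-\partial D)$ cancels the determinant of $(c,\bar c)$. What remains is $S_L$ with ghosts $(\eta,\bar\eta)$, for arbitrary insertions of $A,\eta,\bar\eta$ and the Zwanziger fields. This proves (ii).

\section{The Ward identities}

From now on $B$ and $Q$ are the independent variables. The divergences are simplest in the gauge $\partial B=0$. We connect it to \eqref{gf} through
\begin{equation}
\Psi_t=\int d^4x\;\bar c\left(\partial_\mu(B_\mu+tQ_\mu)-\tfrac i2t\alpha\,b\right),\qquad0\le t\le1\;.
\end{equation}
The propagators are polynomial in $t$ and obey the same power counting. Following \cite{KZ,PS}, we give $t$ a constant anticommuting partner $\chi$. Let $\Phi^i$ denote all fields except $b$ and $\bar c$, and couple their variations to sources $K_i$:
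\begin{equation}
\Sigma=S_{inv}+(s+\chi\partial_t)\Psi_t+\int d^4x\;K_i\,s\Phi^i\;.
\end{equation}
The dimension of $K_i$ is $3-d_i$, and that of $\chi$ is one. The ghost number is $1$ for $c$ and $\chi$, $-2$ for $K_c$, and $-1$ for $\bar c$ and the other sources. It is zero for all remaining fields. Since all dimensions are positive, there are only finitely many possible counterterms.

With left derivatives, $\Sigma$ obeys the following identities.
\begin{enumerate}
\item The Slavnov-Taylor identity, which has no breaking term:
\begin{equation}
{\cal S}(\Sigma)\equiv\int d^4x\left(\frac{\delta\Sigma}{\delta K_i}\frac{\delta\Sigma}{\delta\Phi^i}+ib\,\frac{\delta\Sigma}{\delta\bar c}\right)+\chi\,\partial_t\Sigma=0\;.\label{ST}
\end{equation}

\item The equations of motion of $b$ and $\bar c$:
\begin{align}
\frac{\delta\Sigma}{\delta b}&=i\partial(B+tQ)+t\alpha b-\tfrac{i\alpha}2\chi\bar c\;,\nonumber\\
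\frac{\delta\Sigma}{\delta\bar c}+\partial\frac{\delta\Sigma}{\delta K_B}+t\,\partial\frac{\delta\Sigma}{\delta K_Q}&=-\chi\left(\partial Q-\tfrac{i\alpha}2b\right).
\end{align}
Their general solution is
\begin{equation}
\Sigma=\int d^4x\left(ib\,\partial(B+tQ)+\tfrac{t\alpha}2b^2\right)+\chi\partial_t\Psi_t+\hat\Sigma[\Phi,\hat K;t,\chi]\;,\label{hat}
\end{equation}
where $\hat K_B=K_B+\partial\bar c$, $\hat K_Q=K_Q+t\partial\bar c$, and $\hat K_i=K_i$ otherwise. On substituting \eqref{hat} into \eqref{ST}, the terms with explicit $b$ or $\bar c$ cancel, leaving
\begin{equation}
\int d^4x\,\frac{\delta\hat\Sigma}{\delta\hat K_i}\frac{\delta\hat\Sigma}{\delta\Phi^i}+\chi\,\partial_t\hat\Sigma\big|_{\hat K}=0\;.\label{SThat}
\end{equation}

\item The identity expressing $\nabla_\nu\nabla_\mu G_{\mu\nu}=0$. At $K_\lambda=K_{\bar\theta}=0$, the action $\Sigma$ is invariant under the odd transformation $\delta\lambda_\mu=\nabla_\mu\theta$, $\delta\bar\theta=i\pi$. Adding, for this identity only, a source term $\int\rho_\mu\nabla_\mu\theta$, we get
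\begin{equation}
\int d^4x\left(\frac{\delta\Sigma}{\delta\rho_\mu}\frac{\delta\Sigma}{\delta\lambda_\mu}+i\pi\frac{\delta\Sigma}{\delta\bar\theta}\right)=0\;.\label{bianchi}
\end{equation}

\item The linear symmetries. These are the Euclidean group with reflections, rigid $SU(N)$, the ghost number and the separate $\eta$, $\theta$ and $\omega$ numbers. At $\gamma=0$ one also has the $\varphi$ number, and the space-time rotations under which the Zwanziger fields are treated as scalars.
\end{enumerate}

The minimally renormalized action $\Sigma_R$ obeys the same identities. This is immediate for the linear ones. For \eqref{ST} we recall the standard induction \cite{Anselmi}. Let $\Sigma_n$ contain the counterterms through $n$ loops, and assume ${\cal S}(\Sigma_n)=\hbar^{n+1}R+O(\hbar^{n+2})$. Here $R$ is a sum of products of counterterms, so it is a pure pole. Let $\Gamma_n$ be the 1PI functional of $\Sigma_n$, with divergence $\Gamma_{div}$ at $n+1$ loops. By the action principle \cite{BM}, ${\cal S}(\Gamma_n)$ is the insertion of ${\cal S}(\Sigma_n)$. The pole part of this equality at order $\hbar^{n+1}$ is ${\cal B}_\Sigma\Gamma_{div}=R$, where ${\cal B}_\Sigma$ is the linearization of ${\cal S}$. Therefore ${\cal S}(\Sigma_n-\hbar^{n+1}\Gamma_{div})=O(\hbar^{n+2})$. The same argument applies to \eqref{bianchi}.

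\section{Renormalization to all orders}

The precise form of (iii) is the following. At $t=1$ and $K=\chi=0$, and up to the field independent term of (L), the renormalized action is
\begin{equation}
S_R=S[\Phi_0,b_0,\bar c_0;\,g_0,\gamma_0^2,m_0^2,M_0^2,\alpha_0,\kappa_{0j}]\;.\label{main}
\end{equation}
The parameters $g_0,\gamma_0^2,m_0^2,M_0^2$ are those of (L), and
\begin{equation}
A_0=Z_A^{1/2}A\;,\qquad b_0=Z_A^{-1/2}b\;,\qquad\bar c_0=Z_A^{-1/2}\bar c\;,\qquad\alpha_0=Z_A\alpha\;,\label{ZA}
\end{equation}
where $Z_A$ is the factor of pure Yang-Mills theory in the gauge \eqref{gf}. The other bare fields of dimension one are linear in the renormalized fields, while $\tau_0$ and $\pi_0$ are at most quadratic. The coefficients of these redefinitions do not depend on the masses.

We first determine $\Sigma_R$ at $t=0$, then transport it to $t=1$, and finally establish \eqref{ZA}.

\subsection{The gauge $t=0$}

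At $t=\chi=0$, the multipliers $b$ and $\lambda$ determine $B$ and $\pi$ completely in the quadratic action. The only propagators with a $B$ or $\pi$ end are then $\langle Bb\rangle$, $\langle\pi\lambda\rangle$ and the transverse $\langle B\lambda\rangle$. Since $b$ has no vertex, \emph{every internal $B$ or $\pi$ leg is joined to a $\lambda$ leg}.

Legs $\lambda$ occur in the source vertex $K_\lambda[c,\lambda]$ and in the vertices of $i\lambda E$, which we call $E$-vertices. An $E$-vertex has one $\lambda$ leg, and its other legs are $B$ or $\pi$.

Consider a superficially divergent 1PI graph. Each of its vertices has at least two internal legs. The number $k$ of $K_\lambda$ vertices is at most one, by dimension and ghost number. Suppose there are $n$ $E$-vertices, with $2n+e$ internal legs in total, of which $n'\le n$ are $\lambda$ legs. Let $r$ count the internal $B$ and $\pi$ legs of all other vertices. The rule above gives $(2n+e-n')+r\le n'+k$, that is,
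\begin{equation}
2(n-n')+e+r\le k\;.\label{count}
\end{equation}

If $k=0$, then $n'=n$ and $e=r=0$. The $E$-vertices have two internal legs each and are joined only to one another. If present, they form a single loop, which is the whole graph. Similarly, an internal $c$ leg leads to a vertex $\partial\bar c\,[B,c]$ whose $B$ is external. The ghost line cannot end, so it closes into a loop which is the whole graph. In the remaining graphs no $B,\pi,\lambda$ or $c$ leg is internal, and hence no source vertex occurs.

If $k=1$, the ghost line leaving the $K_\lambda$ vertex must end at a vertex $\partial\bar c\,[B,c]$ with external $c$ and internal $B$. Thus $r=1$ and \eqref{count} is saturated, so the graph is again a single loop. Its $B$ line is transverse. As in \cite{Taylor}, the derivative at the last vertex can therefore be moved onto the external $c$. By dimension, the divergence is proportional to $K_\lambda\partial c$.

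It follows that
\begin{equation}
\hat\Sigma_R=S_{bg}+U[B,\pi]+\int d^4x\left(i\lambda E+\hat K_i\,s\Phi^i+w\,K_\lambda\partial c\right),\label{t0}
\end{equation}
where $U$ and $w$ are one-loop and mass independent. The functional $S_{bg}$ is the renormalized version of $S_{cov}+S_\kappa+\int\bar\theta\nabla^2\theta$, with $B$ and $\pi$ treated as external fields. No counterterm supplies a $\lambda$ leg or an internal $c$ leg, so the counting remains valid for graphs containing counterterms.

Gauge transformations act linearly on the quantum fields of this background theory. Hence $S_{bg}$ is gauge invariant. At $B=0$ its graphs are those of \eqref{SL}, so its counterterms there are given by (L). Define bare fields and parameters as in (L), and set
\begin{equation}
(B_0,c_0,\pi_0)=\frac g{g_0}\,(B,c,\pi)\;,\qquad\lambda_0=\frac{g_0}g\,\lambda\;.\label{resc}
\end{equation}
These rescalings leave $\nabla$, $s$ and $\lambda E$ unchanged. Apart from $\kappa_4\pi^2$ and a constant, $S_{bg}$ then differs from the bare $S_{cov}+\int\bar\theta\nabla^2\theta$ by a gauge invariant local functional which vanishes at $B=0$.

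In four dimensions, such a functional is the integral of an invariant polynomial in $G$, the covariant fields and their symmetrized covariant derivatives \cite{BBH}. The part without $G$ is fixed by the value at $B=0$. After integration by parts the difference is therefore $\int G_{\mu\nu}X_{\mu\nu}$, with $X_{\mu\nu}$ a covariant antisymmetric tensor of dimension two. It contains no mass factor, so it can be computed at $\gamma=0$, where the Zwanziger fields count as scalars. The only possibilities are $G_{\mu\nu}$, $\nabla_{[\mu}Q_{\nu]}$ and $[Q_\mu,Q_\nu]$. They renormalize $\kappa_1,\kappa_2,\kappa_3$.

The last term of \eqref{t0} is generated from $\int\hat K_is\Phi^i$ by the substitution
\begin{equation}
\lambda\to\lambda+wB\;,\qquad\hat K_B\to\hat K_B-wK_\lambda\;,\label{shift}
\end{equation}
which preserves \eqref{SThat}. Undoing it removes that term and replaces $U$ by $U-iw\int BE$. By \eqref{SThat}, this functional of $B$ and $\pi$ is gauge invariant. It is thus a combination of $\int G^2$ and $\int\pi^2$, and it renormalizes $\kappa_1$ and $\kappa_4$.

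We conclude that, at $t=\chi=0$,
\begin{equation}
\hat\Sigma_R=S_{inv}[\Phi_0;g_0,\gamma_0^2,m_0^2,M_0^2,\kappa_{0j}]+\int d^4x\;K_{0i}\,s_0\Phi_0^i\;.\label{bare}
\end{equation}
Here $s_0$ is the BRST operator of the bare fields, and $\Phi_0$ results from the rescalings and the shift \eqref{shift}. The sources transform contragrediently, $\int K_{0i}\delta\Phi_0^i=\int\hat K_i\delta\Phi^i$.

\subsection{Transport to $t=1$}

Write $\hat\Sigma_R=W+\chi Y$. The local functional $Y$ is of order $\hbar$ and is polynomial in $t$ at each order. It has dimension three and ghost number $-1$, so that
\begin{equation}
Y=\int d^4x\;\hat K_i\,R^i(\Phi)+Y_2\;.
\end{equation}
The polynomial $R^i$ has the dimension and quantum numbers of $\Phi^i$. The term $Y_2$ is linear in $c$ and quadratic in $K_\tau,K_\pi$, the sources of dimension one. A mass factor could only multiply a lone $K_\tau$ or $K_\pi$, which color invariance forbids. Hence $Y$ is mass independent.

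The part of \eqref{SThat} linear in $\chi$ reads
\begin{equation}
\partial_tW=\int d^4x\left(\frac{\delta W}{\delta\hat K_i}\frac{\delta Y}{\delta\Phi^i}+\frac{\delta W}{\delta\Phi^i}\frac{\delta Y}{\delta\hat K_i}\right).\label{flow}
\end{equation}
The right side is the change of $W$ under an infinitesimal redefinition of its arguments. Since $Y=O(\hbar)$, this flow can be integrated order by order. Thus $W$ has the form \eqref{bare} for every $t$, \emph{with the same bare parameters}. Only the expression of $(\Phi_0,K_0)$ in terms of $(\Phi,\hat K)$ changes.

By dimension, $\tau$ and $\pi$ occur in $Y$ only multiplied by $K_\tau$ or $K_\pi$. The flow therefore preserves the subspace $K_\tau=K_\pi=0$, on which $Y_2$ has no effect. There it is a redefinition of the fields alone, preserving dimensions and quantum numbers, with contragredient sources. It is linear on the fields of dimension one and at most quadratic on $\tau,\pi$. At $t=1$ and $K=0$ we have $\hat K_B=\hat K_Q=\partial\bar c$, and \eqref{hat} gives
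\begin{equation}
S_R=S_{inv}[\Phi_0;g_0,\gamma_0^2,m_0^2,M_0^2,\kappa_{0j}]+s_0\int d^4x\;\bar c\left(\partial_\mu A_\mu-\tfrac{i\alpha}2b\right),\label{almost}
\end{equation}
with $s_0\bar c=ib$ and $A=B+Q$ the renormalized field.

\subsection{The gauge field does not mix}

It remains to show that $A$ is proportional to $A_0=B_0+Q_0$. Mixing with the Zwanziger fields is excluded by the $\varphi$ number, since $Y$ is mass independent.

Mixing with $\lambda$ is excluded by \eqref{bianchi}. By dimension and $\theta$ number, $\delta\Sigma_R/\delta\rho_\mu$ equals $Z\partial_\mu\theta$ plus products of $\theta$ with a vector field, where $Z=1+O(\hbar)$. A term $\hat K_B\lambda$ or $\hat K_Q\lambda$ in $Y$ would leave in \eqref{bianchi} an uncancelled term $\chi\hat K_B\partial\theta$ or $\chi\hat K_Q\partial\theta$. Such terms are therefore absent, and the flow preserves the linear span of $B$ and $Q$. Consequently
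\begin{equation}
A=x\,(A_0+y\,Q_0)\;,
\end{equation}
where $x-1$ and $y$ are series in $\hbar$ whose coefficients are mass independent pure poles.

To find $y$, set $\gamma=m=M=0$ and apply \eqref{flat} to the bare fields in \eqref{almost}. The Zwanziger fields integrate to one. The fields $\tau,\eta,\bar\eta$ give $\delta(\partial A_0^h)\det(-\partial D(A_0^h))$, whose integral over $h$ is one. The net effect is to replace $S_{inv}$ by the Yang-Mills action $S_{YM}[A_0]$, and $Q_0$ by the gauge covariant functional
\begin{equation}
Q(A_0)=hA_0^hh^{-1}\;,\qquad\text{with $h$ solving }\partial_\mu A^h_{0\mu}=0\;.
\end{equation}

Suppose that $y$ starts at order $\hbar^n$. The field $A'=A_0+yQ(A_0)=A/x$ is a connection, and the gauge fixing in \eqref{almost} is the standard one for $A'$. Take $A'$ as integration variable. The Jacobian contributes only at order $\hbar^{n+1}$, so the 1PI functional of $(A,c,\bar c,b)$ is
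\begin{equation}
\Gamma=\Gamma_{YM}-y\,I[A]+O(\hbar^{n+1})\;,\qquad I[A]=\int d^4x\;Q_\mu(A)\,\frac{\delta S_{YM}}{\delta A_\mu}\;.
\end{equation}
Here $\Gamma_{YM}$ is the 1PI functional of ordinary Yang-Mills theory with local counterterms.

The correlation functions of the renormalized fields are finite, and hence so is $\Gamma$. Then $\Gamma_{YM}$ is finite below order $n$, and its divergence at order $n$ is local. To cancel against it, $I$ must be local too. Being gauge invariant, parity even and of dimension four, $I$ would then be a multiple of $S_{YM}=S_2+S_3+S_4$, where $S_j$ has degree $j$ in $A$. On transverse fields, however, $Q(A)=A$ and
\begin{equation}
I=2S_2+3S_3+4S_4\;.
\end{equation}
Neither $S_2$ nor $S_3$ vanishes identically on transverse fields, so this is not a multiple of $S_{YM}$. Hence $y=0$.

With $y=0$, the massless sector $(A,c,\bar c,b)$ is exactly Yang-Mills theory in the gauge \eqref{gf}. Uniqueness of minimal subtraction gives $x=Z_A^{-1/2}$, and \eqref{almost} becomes \eqref{main} with \eqref{ZA}. This proves (iii).

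Finally, $S_R$ is $S$ evaluated at the bare parameters of (L). The equivalence of Sect.~3 therefore holds for the renormalized theories, with composite operators renormalized as in the Landau gauge. In particular, the renormalized horizon condition does not depend on $\alpha$ or on the $\kappa_j$.

\section{Conclusion}

The Gribov-Zwanziger theory and its refinement admit a polynomial action, eq.~\eqref{S}, whose BRST symmetry is exact, nilpotent and unbroken in every linear covariant gauge. Compared with \cite{linear}, the Slavnov-Taylor identity has no breaking term and is not tied to the Landau gauge. Compared with \cite{Ah2,Ah3}, the same gauge invariant correlation functions follow from finitely many vertices and counterterms, and the propagator $\alpha/p^4$ is absent.

The result has three limitations. First, it is perturbative: nonflat solutions of $E_\nu=0$, such as instantons, lie outside the expansion used in \eqref{flat}. Second, we have not proved an all-order infrared theorem for gauge dependent functions. At $M=0$, $\langle\tau\tau\rangle$ inherits the double pole of the Landau gauge $\langle bb\rangle$, so $M$ should be kept as a regulator when computing them. Third, as in \cite{Ah3}, the exact operator $s$ differs from the original one, whose ghost is here $\eta$ and which remains softly broken. By \eqref{equal}, the question of positivity of the singlet correlation functions is the same as in the Landau gauge, and we do not settle it.

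\end{document}
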